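# Accretive growth without regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanelli's model of accretive growth couples a Hamilton–Jacobi equation for the attachment time $v$ with a mixed elliptic problem for a field $u$ on the sets $\{v<t\}$. The growth is driven by the value $u(x,v(x))$ at the front. Global existence was known only when this value is replaced by a space-time convolution. We prove global existence for the original problem, in every dimension $n\ge2$ and through changes of topology. The Dirichlet condition may be imposed on the whole moving contact set with the container. We also prove uniqueness for the convolution model under a Lipschitz condition that cannot be weakened to a Hölder condition.

## 1. Introduction

A body grows from an initial shape $V_0$ inside a container $\Omega\subset\mathbb R^n$, and occupies $V(t)=\{x\in\Omega:v(x)<t\}$ at time $t$. The model of [S] is
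$$
H\big(x,u(x,v(x)),\nabla v(x)\big)=0\ \text{ in }\Omega\setminus\overline{V_0},\qquad -\Delta u(\cdot,t)=1\ \text{ in }V(t). \tag{P}
$$
Here $v=0$ on $V_0$, and $v$ satisfies a state constraint on $\partial\Omega$. The field $u$ satisfies homogeneous mixed Dirichlet–Neumann conditions.

**Known results.** The sets $V(t)$ are John domains [DS, S], but they may touch themselves, so it is not clear that $u(x,v(x))$ has a meaning. For this reason [S] replaces $u$ in the Hamiltonian by
$$
Ku(x,t)=\int_0^t\!\!\int_{V(s)}k(t-s)\,\phi(x-y)\,u(y,s)\,dy\,ds ,
$$
with $k\in W^{1,1}(0,\infty)$ and $\phi\in H^1(\mathbb R^n)$.

To my knowledge the best result on the coupled problem is [S, Theorem 2.1]. It gives a global solution of this regularized problem when $\Omega$ is uniformly $C^{1,1}$ and its geodesic and Euclidean distances are comparable. The Dirichlet condition is imposed on a fixed set $\Gamma\subset\partial V_0\cap\partial\Omega$. The elliptic equation holds for almost every $t$, against test functions defined on all of $\Omega$. Earlier, [DNST] proved local existence for an elastic analogue with the same regularization.

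**What is new.** Three issues are left open in [S]: the trace of $u$ on the front, the Dirichlet condition on the whole contact set $\partial V(t)\cap\partial\Omega$, and uniqueness.

* Theorem 1 solves (P) itself, with no convolution and under weaker hypotheses. It allows the Dirichlet condition on the whole contact set. The elliptic problem holds at every time, with its full space of test functions.
* Theorem 2 shows that growth driven by local means of $u$ converges to (P), along subsequences, as the averaging radius tends to zero.
* Theorem 3 proves uniqueness for the regularized problem, in the solution class of [S], when the growth law is Lipschitz in $u$.

I do not prove uniqueness for (P).

The main difficulty is that an eikonal equation depends on its coefficient along individual curves. Almost everywhere convergence of the traces is therefore not enough. We show that, in any ball, the connectivity of $V(t)$ changes essentially at only a bounded number of times. Away from these times the oscillation of $u$ decays by a fixed factor. It follows that along *every* curve, at almost every level of $v$, the field is continuous up to the front and stable under perturbations of $v$.

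## 2. Results

Put $X=\overline\Omega$. A *curve* is a Lipschitz map from a compact interval into $X$; we also use the word for its image. We assume the following throughout.

**(H1)** $n\ge2$, and $\Omega$ is a connected open set, possibly unbounded, which near each boundary point is the region above a Lipschitz graph. The set $V_0\subset\Omega$ is a bounded John domain. That is, there are $x_0\in V_0$ and $\kappa_0>0$ such that each point of $V_0$ is joined to $x_0$ by a unit-speed curve $\alpha:[0,\ell]\to V_0$ with $B(\alpha(s),\kappa_0s)\subset V_0$.

**(H2)** $D\subset\partial\Omega$ is a Borel set. Some point of $\partial\Omega$ has a neighbourhood $N$ with $N\cap\Omega\subset V_0$ and $N\cap\partial\Omega\subset D$. For each $R$ there is $c_R>0$ such that
$$
\mathcal H^{n-1}(D\cap B(d,\rho))\ge c_R\,\rho^{n-1}\qquad\text{for } d\in D\setminus\overline{V_0},\ |d|\le R,\ 0<\rho\le1 .
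$$

**(H3)** $H:X\times\mathbb R\times\mathbb R^n\to\mathbb R$ is continuous. Each set $C(x,\zeta)=\{p:H(x,\zeta,p)\le0\}$ is convex, and $\{p:H(x,\zeta,p)<0\}$ is dense in it. There are $0<a\le b$ with $B(0,a)\subset C(x,\zeta)\subset\overline{B(0,b)}$.

For $n\ge2$, the hypotheses of [S] imply these both for $D=\Gamma$ and for $D=\partial\Omega$. For $D=\Gamma$ the density condition is vacuous.

For a relatively open $W\subset X$, functions in $H^1(W\cap\Omega)$ have local traces on $W\cap\partial\Omega$. Let $H^1_D(W)$ be the closed subspace of those whose trace vanishes $\mathcal H^{n-1}$-a.e. on $D\cap W$. For $v\in C(X)$ write
$$
W_v(t)=\{x\in X:v(x)<t\},\qquad V_v(t)=W_v(t)\cap\Omega,\qquad Q_v=\{(x,t):t>0,\ x\in V_v(t)\}.
$$
The elliptic problem at time $t$ is
$$
u(\cdot,t)\in H^1_D(W_v(t)),\qquad \int_{V_v(t)}\nabla u\cdot\nabla\psi=\int_{V_v(t)}\psi\quad\text{for all }\psi\in H^1_D(W_v(t)). \tag{1}
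$$
For $D=\partial\Omega$ this imposes $u=0$ on $W_v(t)\cap\partial\Omega$. The rest of the contact set lies in $\{v=t\}\cap\partial\Omega$, which is $\mathcal H^{n-1}$-null for all but countably many $t$.

Let $\sigma(x,\zeta,q)=\max\{p\cdot q:p\in C(x,\zeta)\}$. For a Borel function $w:X\to\mathbb R$ set
$$
d_w(x)=\inf\Big\{\int\sigma(\gamma,w(\gamma),\gamma')\,ds:\ \gamma\text{ a curve from }\overline{V_0}\text{ to }x\Big\}.
$$
We say that $w$ *generates* $v$ if $v=d_w$ and the infimum is attained for every $x\in X$. This is the classical metric formula, as used in [S].

**Theorem 1 (existence without regularization).** There are a locally Lipschitz $v:X\to[0,\infty)$ with $\{v=0\}=\overline{V_0}$, and a Borel function $u:Q_v\to[0,\infty)$, bounded for bounded times, with the following properties.

**(a)** For every $t>0$, $u(\cdot,t)$ is the unique solution of (1).

**(b)** For $v(x)>0$, let $u_*(x)$ and $u^*(x)$ be the lower and upper limits of $u(y,s)$ as $(y,s)\to(x,v(x))$ in $Q_v$. The set $S=\{u_*<u^*\}$ has Lebesgue measure zero. Moreover, $v(S\cap\gamma)$ is a null subset of $\mathbb R$ for every curve $\gamma$. For $x\in\{v>0\}\setminus S$ we write $u(x,v(x))$ for the limit.

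**(c)** Every Borel function $U:X\to\mathbb R$ that equals $u(x,v(x))$ on $\{v>0\}\setminus S$ generates $v$.

**(d)** Let $x\in\{v>0\}\setminus S$ and $\varphi\in C^1(\mathbb R^n)$.

* If $x\in\Omega$ and $v-\varphi$ has a local maximum at $x$, then $H(x,u(x,v(x)),\nabla\varphi(x))\le0$.
* If $v-\varphi$ has a local minimum at $x$ relative to $X$, possibly with $x\in\partial\Omega$, then $H(x,u(x,v(x)),\nabla\varphi(x))\ge0$.

In particular, $H(x,u(x,v(x)),\nabla v(x))=0$ a.e. in $\Omega\setminus\overline{V_0}$. At points of $S$, with $I(x)=[u_*(x),u^*(x)]$, the two conclusions hold in the respective forms
$$
\nabla\varphi(x)\in\operatorname{conv}\bigcup_{\zeta\in I(x)}C(x,\zeta),\qquad\qquad \max_{\zeta\in I(x)}H(x,\zeta,\nabla\varphi(x))\ge0. \tag{2}
$$

By (c), the trace determines $v$, whatever values are assigned on $S$. Example A in Section 8 shows that $S$ can have codimension one.

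If $v$ is generated by some $w$, then (1) has a unique solution for each $t$ (Section 4), which we denote by $u^v$. Call $(v,w)$ a *$\rho$-approximate solution* if $w$ generates $v$ and, whenever $v(x)>0$, the value $w(x)$ lies between the infimum and the supremum of $u^v$ on $Q_v\cap B((x,v(x)),\rho)$.

**Theorem 2 (vanishing regularization).** For each $\rho>0$ there is a $\rho$-approximate solution in which $w(x)$ is the mean of $u^v$ over that set. If $(v_j,w_j)$ are any $\rho_j$-approximate solutions with $\rho_j\to0$, then a subsequence of $v_j$ converges locally uniformly. For every such limit $v$, the pair $(v,u^v)$ has all the properties in Theorem 1.

The operator $K$ is not normalized by the mass of its kernel inside $Q_v$, so it is not a mean of this kind. For it we use the solution class of [S]. A *$K$-solution* is a pair consisting of $v\in C(X;[0,\infty))$ and a measurable $u:Q_v\to\mathbb R$ such that:

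* $\|u(\cdot,t)\|_{L^2(V_v(t))}$ is essentially bounded for bounded $t$;
* for a.e. $t$, (1) holds with the test functions restricted to $\psi\in H^1_D(X)$;
* $x\mapsto Ku(x,v(x))$ generates $v$.

**Theorem 3 (uniqueness for the convolution model).** Let $k\in W^{1,1}(0,\infty)$ and $\phi\in L^2(\mathbb R^n)$. A $K$-solution exists. Every $K$-solution is a constrained viscosity solution, and satisfies $u(\cdot,t)=u^v(\cdot,t)$ for a.e. $t$. It is unique, with $u$ determined almost everywhere, if for each $R$
$$
|\sigma(x,\zeta,q)-\sigma(x,\zeta',q)|\le C_R\,|\zeta-\zeta'|\,|q|\qquad\text{for } |x|,|\zeta|,|\zeta'|\le R. \tag{3}
$$

For $H=c(x,\zeta)|p|-1$, condition (3) says that $c$ is locally Lipschitz in $\zeta$. Only continuity is needed in $x$. Example B shows that no Hölder exponent below one suffices.

## 3. Attachment functions

The function $\sigma$ is convex and positively homogeneous in $q$, and $a|q|\le\sigma\le b|q|$. It is upper semicontinuous because $\{H\le0\}$ is closed with uniformly bounded fibres. It is lower semicontinuous because $\sigma=\sup\{p\cdot q:H<0\}$.

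Suppose that curves $\gamma_j\to\gamma$ uniformly with bounded Lipschitz constants, and that measurable functions $\zeta_j\to\zeta$ a.e. Then
$$
\int\sigma(\gamma,\zeta,\gamma')\le\liminf_j\int\sigma(\gamma_j,\zeta_j,\gamma_j'). \tag{4}
$$
Indeed, $\sigma(\gamma_j,\zeta_j,\gamma_j')-\sigma(\gamma,\zeta,\gamma_j')\to0$ boundedly a.e., and $q\mapsto\int\sigma(\gamma,\zeta,q)$ is convex and continuous on $L^2$.

Fix a horizon $T>0$ and let $X_T=\{x\in X:\operatorname{dist}(x,V_0)\le T/a+1\}$. Constants $c,C$ depend only on the data and $T$, unless a subscript shows otherwise. Since $X_T$ is compact, there are $L\ge1$ and $r_0,c_0\in(0,1)$ with the following properties.

* **(G1)** Any $x,y\in X_T$ are joined by a curve of length at most $L|x-y|$.
* **(G2)** Each ball of radius $r_0$ centred on $X_T\cap\partial\Omega$ lies in one of finitely many graph charts. Also $|\{y\in\Omega\cap B(z,r):\operatorname{dist}(y,\partial\Omega)<\delta r\}|\le C\delta r^n$ for $z\in X_T$, $r\le r_0$, $\delta\le1$.
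* **(G3)** There is a Lipschitz vector field $\xi$ with $|\xi|\le1$ and $B(x+s\xi(x),c_0s)\subset\Omega$ for $x\in X_T$ and $0<s\le r_0$.

The first two follow from the charts and connectedness. For (G3), cover $X_T$ by finitely many open sets $N_i$, with unit vectors $e_i$ such that $y+s(e_i+h)\in\Omega$ for $y\in X\cap N_i$, $|h|<c_0$ and small $s>0$. Take $\xi=\sum\chi_ie_i$ for a smooth partition of unity with $\operatorname{supp}\chi_i\Subset N_i$. Then add the displacements $s\chi_i(x)(e_i+h)$ to $x$ one at a time.

By (G1), the components of a relatively open subset of $X$ are relatively open and connected by curves.

Let $\mathcal A$ be the set of continuous $v:X\to[0,\infty)$ that vanish on $\overline{V_0}$ and satisfy:

* **(A1)** Along any curve, $v$ changes by at most $b$ times the length.
* **(A2)** Each $x\in X$ has a *descent curve*. This is a $(1/a)$-Lipschitz curve $\gamma:[0,v(x)]\to X$ from $\overline{V_0}$ to $x$ with $v(\gamma(s))=s$.

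Each $v\in\mathcal A$ satisfies $v\ge a\operatorname{dist}(\cdot,V_0)$, and is $\Lambda$-Lipschitz on $X_T$ with $\Lambda=bL$. By (A2), $|\nabla v|\ge a$ a.e. on $\{v>0\}$. Hence $|\{v=t\}|=0$ for $t>0$. The Arzelà–Ascoli theorem, applied to the functions and to their descent curves, shows that $\mathcal A$ is compact under locally uniform convergence.

If $v_j\to v$ in $\mathcal A$, $t_j\to t$ and $\varepsilon>0$, then
$$
W_v(t-\varepsilon)\subset W_{v_j}(t_j)\subset W_v(t+\varepsilon)\quad\text{for large }j, \tag{5}
$$
because all these sets lie in one compact set.

**Lemma 4.**

1. If $w$ generates $v$, then $v\in\mathcal A$, and $(v\circ\gamma)'\le\sigma(\gamma,w(\gamma),\gamma')$ a.e. on every curve. Each point has a descent curve on which $\sigma(\gamma,w(\gamma),\gamma')=1$ a.e.
2. If $R:\mathcal A\to C(X)$ is continuous, then some $v\in\mathcal A$ is generated by $R[v]$.

*Proof.* (1) Concatenation of curves gives $v(\gamma(s_2))-v(\gamma(s_1))\le\int_{s_1}^{s_2}\sigma(\gamma,w(\gamma),\gamma')$. This yields (A1) and the differential inequality. Parametrize a minimizing curve by its cost. Its initial arcs are also minimizing, so it is the required descent curve.

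(2) A continuous $w$ generates $d_w$, by the Arzelà–Ascoli theorem and (4). If $w_j\to w$ in $C(X)$, then $\sigma(x,w_j(x),q)/\sigma(x,w(x),q)\to1$ uniformly for $q\ne0$ and $x$ in compact sets. Minimizing curves that end in a given compact set stay in a fixed compact set. Hence $d_{w_j}\to d_w$.

Thus $w\mapsto R[d_w]$ is a continuous self-map of the closed convex hull of $R(\mathcal A)$. This hull is compact in the Fréchet space $C(X)$, so the Schauder–Tychonoff theorem gives a fixed point. ∎

## 4. Elliptic estimates on sublevel sets

Let $\mathcal W_T=\{W_v(t):v\in\mathcal A,\ 0<t\le T\}$. For $W\in\mathcal W_T$ we write $V=W\cap\Omega$.

We use the Sobolev–Poincaré inequality on John domains [B]. If $V$ is a bounded John domain with constant $\kappa$, then
$$
\inf_{m\in\mathbb R}\|g-m\|_{L^{n/(n-1)}(V)}\le C(n,\kappa)\,\|\nabla g\|_{L^1(V)}\qquad\text{for } g\in W^{1,1}(V).
$$

**Lemma 5.** For $W\in\mathcal W_T$, $\psi\in H^1_D(W)$ and measurable $E\subset V$,
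$$
\|\psi\|_2\le C\,|\{\psi\ne0\}|^{1/n}\|\nabla\psi\|_2,\qquad \|\psi\|_{L^2(E)}^2\le C\,|E|^{1/n}\|\nabla\psi\|_2^2. \tag{6}
$$

*Proof.* We first show that $V=V_v(t)$ is a John domain with a uniform constant. This adapts the argument of [DS, S] to Lipschitz containers.

Let $x\in V$ and $\tau=v(x)$. Follow a descent curve backwards from $x$ for $s\in[0,\tau]$, and then a John curve of $V_0$ to $x_0$. By compactness, 1-Lipschitz John curves also start from points of $\partial V_0$. This gives a curve $\alpha:[0,\ell]\to X$ with $\ell\le\ell_0:=T+\operatorname{diam}V_0/\kappa_0$.

Put $c_1=\min\{1/(2\Lambda),\kappa_0/2,1/\ell_0\}$. Then $v<t$ on $X\cap B(\alpha(s),c_1s)$. For $s\le2\tau$ this follows from $v(\alpha(s))=(\tau-s)_+$ and the Lipschitz bound. For $s\ge2\tau$ the ball lies in $V_0$.

Set $\beta(s)=\alpha(s)+\varepsilon s\,\xi(\alpha(s))$, where $\varepsilon\le c_1/2$ is fixed so that $\varepsilon\ell_0\le\min\{r_0,\operatorname{dist}(x_0,\partial V_0)/2\}$. By (G3), $B(\beta(s),c_0\varepsilon s)\subset V$, and $|\beta'|\le C$. Appending the segment from $\beta(\ell)$ to $x_0$ gives a John curve with a uniform constant.

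By (H2) there is a fixed bounded Lipschitz domain $P\subset V_0$ whose boundary contains a relatively open piece of $\partial\Omega$ lying in $D$. For $g$ with zero trace on that piece, $\|g\|_{L^1(P)}\le C\|\nabla g\|_{L^1(P)}$. This controls the constant $m$ in the Sobolev–Poincaré inequality, so $\|g\|_{n/(n-1)}\le C\|\nabla g\|_1$ on $V$. With $g=\psi^2$, Hölder's inequality gives
$$
\|\psi\|^2_{L^2(E)}\le C\,|E|^{1/n}\|\psi\|_2\|\nabla\psi\|_2 .
$$
The choice $E=\{\psi\ne0\}$ gives the first estimate. The second then follows from $|V|\le C$. ∎

For $f\in L^2(\mathbb R^n)$, let $G_Wf\in H^1_D(W)$ be the unique solution of $\int_V\nabla G_Wf\cdot\nabla\psi=\int_Vf\psi$ for all $\psi\in H^1_D(W)$. We extend it by zero outside $V$. With $\mathbf 1$ the indicator of $X_T$, we have $u^v(\cdot,t)=G_{W_v(t)}\mathbf 1\ge0$.

The next lemma is De Giorgi's iteration, which needs only (6).

**Lemma 6.** Let $W\in\mathcal W_T$, let $O$ be a union of components of $V\cap B(z,r)$, and let $g\in H^1(O)$ and $F\ge0$. Suppose that for all $l\ge0$ and $\eta\in C_c^\infty(B(z,r))$ we have $\eta(g-l)_+1_O\in H^1_D(W)$ and
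$$
\int_O\nabla g\cdot\nabla\big(\eta^2(g-l)_+\big)\le F\int_O\eta^2(g-l)_+ .
$$
Then
$$
\operatorname*{ess\,sup}_{O\cap B(z,r/2)}g\le C\Big(r^{-n}\int_Og_+^2\Big)^{1/2}+CFr^2 .
$$

*Proof.* Let $l>Fr^2$. Put
$$
g_i=(g-(1-2^{-i})l)_+,\qquad B_i=B\big(z,(1+2^{-i})r/2\big),\qquad I_i=l^{-2}r^{-n}\int_{O\cap B_i}g_i^2 .
$$
Where $g_{i+1}>0$ we have $g_i\ge2^{-i-1}l$. So $|\{g_{i+1}>0\}\cap O\cap B_i|\le4^{i+1}r^nI_i$.

Take $\eta\in C_c^\infty(B_i)$ with $0\le\eta\le1$, $\eta=1$ on $B_{i+1}$ and $|\nabla\eta|\le C2^i/r$. Then
$$
\int_O|\nabla(\eta g_{i+1})|^2\le\int_O|\nabla\eta|^2g_{i+1}^2+F\int_O\eta^2g_{i+1}\le C4^il^2r^{n-2}I_i .
$$
By (6), $I_{i+1}\le C(4^iI_i)^{1+2/n}$. Hence $I_i\to0$ as soon as $I_0\le c$, which gives the claim. ∎

**Lemma 7.** For each $f\in L^2(\mathbb R^n)$ there is $f^\sharp\ge0$ such that $|G_Wf|\le f^\sharp$ a.e. for all $W\in\mathcal W_T$. It satisfies $\|f^\sharp\|_2\le C\|f\|_2$ and $\|f^\sharp\|_\infty\le C\|f\|_\infty$. In particular, $0\le G_W\mathbf 1\le M$ for a constant $M=M(T)$.

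*Proof.* Let $R_i=2^{-i}(1+\operatorname{diam}X_T)$ and
$$
f^\sharp(x)=C\sum_{i\ge0}R_i\Big(R_i^{-n}\int_{B(x,R_i)}f^2\Big)^{1/2}.
$$
The norm bounds follow from the triangle inequality and Fubini's theorem.

Let $f$ be bounded and fix $x\in V$. Put $f_i=f1_{B(x,R_i)\setminus B(x,R_{i+1})}$ and $z_i=G_Wf_i$. Test the equation with $z_i$ and use the second estimate in (6) twice. This gives $\|\nabla z_i\|_2\le CR_i^{1/2}\|f_i\|_2$, and then $\|z_i\|_{L^2(B(x,R_i))}\le CR_i\|f_i\|_2$.

Lemma 6, applied to $\pm z_i$ on $V\cap B(x,R_{i+1})$ with $F=0$, gives $|z_i(x)|\le CR_i^{1-n/2}\|f_i\|_2$. The remainder $G_W(f1_{B(x,R_i)})$ tends to zero in $L^2$, and its Laplacian tends to zero in every $L^p(V)$ with $p<\infty$. By interior estimates it tends to zero at $x$. Summing gives $|G_Wf(x)|\le f^\sharp(x)$. For general $f$, truncate and pass to the limit in $L^2$. ∎

Define
$$
E_f(W)=\int_Vf\,G_Wf,\qquad \Phi_f(W)=2\int_V|f|f^\sharp-E_f(W).
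$$
Then $0\le\Phi_f\le C\|f\|_2^2$.

**Lemma 8.**

1. If $W\subset\tilde W$ belong to $\mathcal W_T$, then
$$
\int_V|\nabla(G_Wf-G_{\tilde W}f)|^2\le\Phi_f(\tilde W)-\Phi_f(W). \tag{7}
$$
In particular, $\Phi_f$ is nondecreasing under inclusion.
2. For each $v\in\mathcal A$ there is a countable set $J_v$ with the following property. If $v_j\to v$ in $\mathcal A$ and $t_j\to t\in(0,\infty)\setminus J_v$, then $u^{v_j}(\cdot,t_j)\to u^v(\cdot,t)$ in $L^2(\mathbb R^n)$ and locally uniformly in $V_v(t)$.

*Proof.* (1) The restriction of $\tilde z=G_{\tilde W}f$ to $V$ lies in $H^1_D(W)$. So the left side of (7) equals
$$
E_f(W)-2\int_Vf\tilde z+\int_V|\nabla\tilde z|^2\le E_f(W)-E_f(\tilde W)+2\int_{\tilde V\setminus V}f\tilde z .
$$
Now use $|\tilde z|\le f^\sharp$.

(2) Let $J_v$ consist of the jumps of the monotone functions $t\mapsto\Phi_{\mathbf 1}(W_v(t))$ on $(0,T)$, for all $T\in\mathbb N$. Take an integer $T>t$ and put $W_\pm=W_v(t\pm\varepsilon)$. By (6) and (7), every $\tilde W\in\mathcal W_T$ between $W_-$ and $W_+$ satisfies
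$$
\|G_{\tilde W}\mathbf 1-G_{W_-}\mathbf 1\|^2_{L^2(\mathbb R^n)}\le C\big(\Phi_{\mathbf 1}(W_+)-\Phi_{\mathbf 1}(W_-)\big)+M^2|W_+\setminus W_-| .
$$
The right side tends to zero with $\varepsilon$. The bound applies to $W_v(t)$ and, by (5), to $W_{v_j}(t_j)$ for large $j$. This gives convergence in $L^2$. The differences are eventually harmonic near any compact subset of $V_v(t)$, so they converge locally uniformly. ∎

In particular, $u^v$ is continuous at all points of $Q_v$ outside countably many time slices. It is also continuous on each slice, so it is Borel.

## 5. The trace on the front

Fix $v\in\mathcal A$ and $T$, and write $W(t)=W_v(t)$. Call a ball $B(z,r)$ *small* if
$$
z\in X,\qquad r\le r_0,\qquad ar\le v\le T\ \text{ on }X\cap B(z,4r).
$$
Relative to such a ball, two points are *$s$-linked* if they are joined by a curve in $W(s)\cap B(z,3r)$. A point is $s$-linked to $D$ if it is $s$-linked to some point of $D$.

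Let $0<\delta<\min\{1,a\}$, and write $t_\pm=t\pm\delta r$. A level $t$ is *$\delta$-good* for the ball if:

* **(i)** $|\{y\in X\cap B(z,r):|v(y)-t|\le\delta r\}|\le\sqrt\delta\,r^n$;
* **(ii)** any two points of $W(t_-)\cap B(z,r)$ that are $t_+$-linked are $t_-$-linked;
* **(iii)** any point of $W(t_-)\cap B(z,r)$ that is $t_+$-linked to $D$ is $t_-$-linked to $D$.

**Lemma 9.** For a small ball, the levels that are not $\delta$-good lie in a Borel set of measure at most $C\sqrt\delta\,r$.

*Proof.* The integral over $t$ of the left side of (i) is at most $C\delta r^{n+1}$. So (i) fails on a set of measure at most $C\sqrt\delta\,r$.

Let $\mathcal N$ be a maximal $ar/(2\Lambda)$-separated subset of $X\cap B(z,2r)$. It has at most $C$ points. Given $y\in X\cap B(z,r)$, follow its descent curve backwards for time $ar$. This arc stays in $B(z,2r)$ and ends at a point $y^*$ with $v(y^*)=v(y)-ar$.

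By (G1), $y^*$ is joined to some $p(y)\in\mathcal N$ by a curve of length at most $ar/(2b)\le r/2$. By (A1), $v\le v(y)$ on this curve. Thus $y$ is $s$-linked to $p(y)$ for every $s>v(y)$.

For $p,p'\in\mathcal N$, let $\tau(p,p')\in[0,\infty]$ be the infimum of the levels $s$ at which they are $s$-linked. Define $\tau(p,D)$ likewise. There are at most $C$ such numbers. Outside a set of levels $t$ of measure $C\delta r$, none of them lies in $[t_-,t_+]$.

For such a $t$, let $y,y'$ be $t_+$-linked points as in (ii). Then $\tau(p(y),p(y'))\le t_+$, and hence $\tau(p(y),p(y'))<t_-$. So $y$ and $y'$ are $t_-$-linked. The same argument with $\tau(p(y),D)$ proves (iii). ∎

The next estimate applies to every domain sufficiently close to $W(t)$. This is what will let us pass to limits.

**Lemma 10.** There is $\delta_0=\delta_0(T)>0$ such that for each $\delta\le\delta_0$ there are $\lambda,\theta\in(0,1)$ and $C_\delta$ with the following property. Let $B(z,r)$ be small, let $x\in X\cap B(z,r/4)$, and suppose that $t=v(x)$ is $\delta$-good. Let $\tilde W\in\mathcal W_T$ satisfy
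$$
W(t-\delta r/2)\subset\tilde W\subset W(t+\delta r).
$$
Then $\tilde u=G_{\tilde W}\mathbf 1$ satisfies
$$
\operatorname*{osc}_{\tilde V\cap B(x,\lambda r)}\tilde u\le\theta\operatorname*{osc}_{\tilde V\cap B(x,5r)}\tilde u+C_\delta r^2 .
$$

*Proof.* Let $m_-$ and $m_+$ be the infimum and supremum of $\tilde u$ on $\tilde V\cap B(z,4r)$. Put $\omega=m_+-m_-$, so that $\omega\le m_+$. Since $B(z,4r)\subset B(x,5r)$, it suffices to prove the bound $\theta\omega+C_\delta r^2$. We may assume $\omega\ge r^2$.

Let $Z$ be the component of $W(t_+)\cap B(z,r)$ that contains $x$. With $\lambda=\min\{\delta/\Lambda,1/(4L)\}$, properties (G1) and (A1) give
$$
X\cap B(x,\lambda r)\subset Z\cap B(z,r/2). \tag{8}
$$
The set $O=Z\cap\tilde V$ is a union of components of $\tilde V\cap B(z,r)$. Define
$$
Y=\{y\in Z:\ v(y)<t_-,\ \operatorname{dist}(y,\partial\Omega)\ge\delta r\}\subset O .
$$
By (i) and (G2),
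$$
|O\setminus Y|\le C\sqrt\delta\,r^n. \tag{9}
$$

*Step 1: Harnack chains.* Let $h\ge0$ and $|\Delta h|\le1$ in $\tilde V\cap B(z,4r)$. Suppose that $y,y_0\in\Omega$ are at distance at least $\varepsilon r$ from $\partial\Omega$ and are joined by a curve $\alpha$ in
$$
W^*:=W(t-3\delta r/4)\cap B(z,7r/2).
$$
We claim that
$$
h(y_0)+r^2\le C_{\delta,\varepsilon}\,(h(y)+r^2). \tag{10}
$$

Let $s=r\min\{\varepsilon/2,\delta/(8\Lambda),1/4\}$. Join $y$ to $y_0$ by the path formed by $\alpha+s\xi(\alpha)$ and the two segments at its ends. Every ball of radius $c_0s$ centred on this path lies in $\Omega$, by (G3) and the choice of $s$. Such a ball also lies within distance $2s$ of $\alpha$. Hence it lies in $B(z,4r)$, and $v<t-\delta r/2$ on it. So it is contained in $\tilde V\cap B(z,4r)$.

By volume, at most $C_{\delta,\varepsilon}$ of the concentric balls of half the radius cover the path. On each of them the interior Harnack inequality gives $\sup(h+r^2)\le C\inf(h+r^2)$. The path is connected, so (10) follows.

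*Step 2: a gain on $Y$.* We find $\kappa=\kappa(\delta)\in(0,1/2)$ such that
$$
h+r^2\ge2\kappa\omega\quad\text{on }Y. \tag{11}
$$
Here either $h=m_+-\tilde u$, or $Z\cap D=\emptyset$ and $h=\tilde u-m_-$. If $Y$ is empty, take the first choice.

Suppose that $Z\cap D=\emptyset$. Fix $y_0\in Y$ and choose $h$ so that $h(y_0)\ge\omega/2$. Every $y\in Y$ is $t_+$-linked to $y_0$ through $Z$, and hence $t_-$-linked to it by (ii). So (10) with $\varepsilon=\delta$ gives (11).

Suppose instead that $Z\cap D\ne\emptyset$, and take $h=m_+-\tilde u$. By (iii), each $y\in Y$ is $t_-$-linked to some $d\in D$. Since $v(d)\ge ar$, we have $d\notin\overline{V_0}$. Put $\rho=c\delta r$ with $c$ small. By (G1) and (A1), each point of $X\cap B(d,3\rho)$ is joined to $d$ by a curve in $W^*\subset\tilde W$.

Test the equation with $\eta^2\tilde u$, where $\eta$ is a cutoff supported in $B(d,3\rho)$. Since $\rho^2\le r^2\le m_+$, this gives
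$$
\int_{\Omega\cap B(d,2\rho)}|\nabla\tilde u|^2\le C\rho^{n-2}m_+^2 .
$$
Let $e$ be the inward vertical direction of a chart containing $B(d,3\rho)$. The trace of $\tilde u$ vanishes on $D\cap B(d,\rho)$. Integrating along vertical segments gives, for $0<s\le\rho$,
$$
\int_{D\cap B(d,\rho)}\tilde u(q+se)^2\,d\mathcal H^{n-1}(q)\le Cs\int_{\Omega\cap B(d,2\rho)}|\nabla\tilde u|^2\le Cs\rho^{n-2}m_+^2 .
$$
By (H2), some point $y_0=q+se$ satisfies $\tilde u(y_0)^2\le C(s/\rho)m_+^2$. Take $s=c\rho$ with $c$ small. Then $h(y_0)\ge m_+/2\ge\omega/2$, and $\operatorname{dist}(y_0,\partial\Omega)\ge c\delta r$. The points $y$ and $y_0$ are joined in $W^*$ through $d$. So (10) again gives (11).

*Step 3: the gain reaches the boundary.* Put $\mu=\kappa\omega$. If $\mu<r^2$, the lemma holds with $C_\delta\ge1/\kappa$. Otherwise $h\ge\mu$ on $Y$. The function $g=\mu-h$ then satisfies $g\le\mu$ on $O$ and $g\le0$ on $Y$.

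We check that Lemma 6 applies to $g$ with $F=1$. For $\eta\in C_c^\infty(B(z,r))$, the function $\eta1_Z$ is locally Lipschitz on $\tilde W$, with bounded gradient. So $\eta(g-l)_+1_O\in H^1(\tilde V)$ for $l\ge0$. Its trace vanishes on $D\cap\tilde W$, because either $Z\cap D=\emptyset$, or $g=\tilde u-(m_+-\mu)$ with $m_+-\mu\ge0$. The required inequality then follows from the equation for $\tilde u$.

Lemma 6 and (9) give
$$
\sup_{O\cap B(z,r/2)}g\le C\delta^{1/4}\mu+Cr^2 ,
$$
where $C$ does not depend on $\delta$. Choose $\delta_0$ so that $C\delta_0^{1/4}\le1/2$. By (8), we then have $\mu/2-Cr^2\le h\le\omega$ on $\tilde V\cap B(x,\lambda r)$. This proves the lemma with $\theta=1-\kappa/2$. ∎

**Proposition 11 (stable trace).** Let $v\in\mathcal A$. There is a set $\Sigma\subset\{v>0\}$ with the following properties.

1. $v(\Sigma\cap\gamma)$ is null for every curve $\gamma$.
2. For each $x\in\{v>0\}\setminus\Sigma$ there is a number $U(x)$ such that $u^{v_j}(x_j,t_j)\to U(x)$ whenever $v_j\to v$ in $\mathcal A$, $(x_j,t_j)\in Q_{v_j}$, and $(x_j,t_j)\to(x,v(x))$.

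*Proof.* Call $x\in\{v>0\}$ *regular* if there are $T>v(x)$, $\delta\le\delta_0(T)$ and small balls $B(z_i,r_i)$ such that $r_i\to0$, $|x-z_i|<r_i/4$, and $v(x)$ is $\delta$-good for each ball. Let $\Sigma$ consist of the points of $\{v>0\}$ that are not regular or have $v(x)\in J_v$.

(1) The part of a curve in $\{v>0\}$ is a countable union of subcurves. So we may assume that $0<v<T$ on $\gamma$. Let $\ell$ be the length of $\gamma$, and fix $\delta\le\delta_0(T)$.

For small $r$, cover $\gamma$ by at most $1+8\ell/r$ balls $B(z,r/4)$ centred on it. The balls $B(z,r)$ are small. By Lemma 9, the levels that fail to be $\delta$-good for at least one of them lie in a Borel set $F_r$ with $|F_r|\le C\sqrt\delta\,(\ell+r)$.

If $x\in\gamma$ is not regular, then $v(x)\in F_{1/m}$ for all large $m$. By Fatou's lemma, $|\liminf_mF_{1/m}|\le C\sqrt\delta\,\ell$. Since $\delta$ is arbitrarily small and $J_v$ is countable, (1) follows.

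(2) Put $t=v(x)$. After passing to a subsequence of the balls, we may assume $5r_{i+1}\le\lambda r_i$. Fix $m$. By (5), for large $j$ Lemma 10 applies to $\tilde W=W_{v_j}(t_j)$ in each of the first $m$ balls. Iterating it gives
$$
\operatorname*{osc}_{V_{v_j}(t_j)\cap B(x,\lambda r_m)}u^{v_j}(\cdot,t_j)\le\varepsilon_m:=\theta^mM+C_\delta\sum_{i=1}^m\theta^{m-i}r_i^2 ,
$$
and $\varepsilon_m\to0$ as $m\to\infty$.

By (A2) and the density of $\Omega$ in $X$, there is a point $y\in V_v(t)\cap B(x,\lambda r_m)$. Since $t\notin J_v$, Lemma 8 gives $u^{v_j}(y,t_j)\to u^v(y,t)$. Hence
$$
\limsup_j|u^{v_j}(x_j,t_j)-u^v(y,t)|\le\varepsilon_m .
$$
As $m$ is arbitrary, the sequence $u^{v_j}(x_j,t_j)$ is Cauchy. Interlacing two such sequences shows that the limit does not depend on the sequence. ∎

## 6. Proof of Theorems 1 and 2

Theorem 1 follows from Theorem 2, so we prove the latter.

**Approximate solutions exist.** For $v\in\mathcal A$ and $x\in X$, the open set $Q_v\cap B((x,v(x)),\rho)$ is nonempty. Let $R[v](x)$ be the mean of $u^v$ over it.

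Suppose $v_j\to v$ in $\mathcal A$. By Lemmas 7 and 8 and dominated convergence, $u^{v_j}\to u^v$ and $1_{Q_{v_j}}\to1_{Q_v}$ in $L^1(\mathbb R^n\times(0,T))$ for every $T$. So $R[v](x)$ is jointly continuous in $(v,x)$. Lemma 4(2) now gives the required solution.

**Passage to the limit.** Let $(v_j,w_j)$ be $\rho_j$-approximate solutions with $\rho_j\to0$. By compactness of $\mathcal A$, we may assume $v_j\to v\in\mathcal A$. Put $u=u^v$, so that (a) holds.

Let $\Sigma$ be given by Proposition 11. Applying the proposition to the constant sequence $v$ shows that $S\subset\Sigma$. Let $U$ be any function as in (c). Proposition 11 and the definition of approximate solutions give
$$
w_j(x_j)\to U(x)\qquad\text{whenever } x_j\to x\in\{v>0\}\setminus\Sigma. \tag{12}
$$
We shall use a consequence of the one-dimensional area formula: if $g$ is Lipschitz on an interval and $N\subset\mathbb R$ is null, then $g'=0$ a.e. on $g^{-1}(N)$.

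*Proof of (b).* The statement on curves follows from $S\subset\Sigma$. The set $S$ is Borel, because $u_*$ is lower and $u^*$ is upper semicontinuous. On each segment in $\Omega$ parallel to the $i$-th axis, the fact just recalled gives $\partial_iv=0$ a.e. on $S$. By Fubini's theorem, $\nabla v=0$ a.e. on $S$. Since $|\nabla v|\ge a$ a.e. on $\{v>0\}$, we get $|S|=0$.

*Proof of (c).* Let $\gamma$ be a curve from $\overline{V_0}$ to $x$. Choose a Borel null set $N$ containing $0$ and $v(\Sigma\cap\gamma)$, and let $A=\{s:v(\gamma(s))\notin N\}$. Then $(v\circ\gamma)'=0$ a.e. outside $A$. Also $(v_j\circ\gamma)'\to(v\circ\gamma)'$ weakly* in $L^\infty$. By Lemma 4(1), (12) and dominated convergence,
$$
v(x)=\int_A(v\circ\gamma)'=\lim_j\int_A(v_j\circ\gamma)'\le\lim_j\int_A\sigma(\gamma,w_j(\gamma),\gamma')\le\int\sigma(\gamma,U(\gamma),\gamma').
$$

For the reverse inequality, take descent curves $\gamma_j$ of $v_j$ for $x$ with $\sigma(\gamma_j,w_j(\gamma_j),\gamma_j')=1$ a.e. Extend them by the constant value $x$. A subsequence converges uniformly on $[0,v(x)]$ to a descent curve $\gamma$ of $v$.

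Since $v(\gamma(s))=s$, Proposition 11(1) gives $\gamma(s)\notin\Sigma$ for a.e. $s$. By (12), $w_j(\gamma_j)\to U(\gamma)$ a.e. Then (4) yields
$$
\int\sigma(\gamma,U(\gamma),\gamma')\le\lim_jv_j(x)=v(x).
$$
So $U$ generates $v$.

*Proof of (d).* We prove (2) at every $x$ with $t=v(x)>0$. For $x\notin S$, this is exactly the pair of viscosity inequalities. Choose $U=u_*$ on $\{v>0\}$. By semicontinuity, all cluster values of $U$ at $x$ lie in $I(x)$.

Suppose that $v-\varphi$ has a local maximum at $x\in\Omega$. For $q\in\mathbb R^n$ and small $h>0$,
$$
\varphi(x)-\varphi(x-hq)\le v(x)-v(x-hq)\le\int_0^h\sigma(x-sq,U(x-sq),q)\,ds .
$$
Hence $q\cdot\nabla\varphi(x)\le\max_{\zeta\in I(x)}\sigma(x,\zeta,q)$ for all $q$. The right side is the support function of the compact convex set in (2). This proves the first conclusion.

Suppose that $v-\varphi$ has a local minimum at $x$ relative to $X$, and that $H(x,\zeta,\nabla\varphi(x))<0$ for all $\zeta\in I(x)$. By continuity and compactness, there is $\beta\in(0,1)$ such that $\nabla\varphi(y)/\beta\in C(y,U(y))$ for all $y\in X$ near $x$. Take the descent curve of Lemma 4(1). For small $h>0$,
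$$
h=v(x)-v(\gamma(t-h))\le\int_{t-h}^t\nabla\varphi(\gamma)\cdot\gamma'\le\beta\int_{t-h}^t\sigma(\gamma,U(\gamma),\gamma')=\beta h ,
$$
a contradiction.

Finally, at an interior point of differentiability, $v$ is touched from above and from below by $C^1$ functions. Together with $|S|=0$, this gives the equation almost everywhere. ∎

## 7. Proof of Theorem 3

Suppose that $\|u(\cdot,t)\|_2$ is bounded for bounded $t$, and extend $u$ by zero. Then $(\phi*u(\cdot,t))(x)$ is bounded and uniformly continuous in $x$, uniformly for bounded $t$. Since $k\in W^{1,1}$, the function $Ku$ is continuous. On bounded time intervals it is bounded and Lipschitz in $t$, uniformly in $x$.

**Existence.** If $v_j\to v$ in $\mathcal A$, Lemmas 7 and 8 give $\int_0^T\|u^{v_j}(\cdot,s)-u^v(\cdot,s)\|_2\,ds\to0$. So $Ku^{v_j}\to Ku^v$ uniformly on $\mathbb R^n\times[0,T]$. Apply Lemma 4(2) with $R[v](x)=Ku^v(x,v(x))$.

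For any $K$-solution, the proof of (d) with $I(x)=\{Ku(x,v(x))\}$ gives the viscosity inequalities at every point of $\{v>0\}$.

**Identification of $u$.** For a $K$-solution, $v\in\mathcal A$ by Lemma 4. It suffices to show that, for all but countably many $t<T$, restrictions of functions in $H^1_D(X)$ are dense in $H^1_D(W_v(t))$.

Let $\mathcal F$ be a countable dense subset of $L^2(\mathbb R^n)$. Let $t$ be a continuity point of $\Phi_f(W_v(\cdot))$ for every $f\in\mathcal F$. The functions $G_{W_v(t)}f$ with $f\in\mathcal F$ span a dense subspace. Indeed, a function orthogonal to all of them in the Dirichlet product is orthogonal to $\mathcal F$ in $L^2$.

By (6) and (7), each of these functions is the limit in $H^1(V_v(t))$ of $G_{W_v(t+\varepsilon)}f$ as $\varepsilon\downarrow0$. Let $\chi$ be Lipschitz, equal to $1$ on $[0,t]$ and to $0$ on $[t+\varepsilon/2,\infty)$. Then $\chi(v)\,G_{W_v(t+\varepsilon)}f$ belongs to $H^1_D(X)$ and agrees with $G_{W_v(t+\varepsilon)}f$ on $V_v(t)$. This proves the density.

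**Uniqueness.** We compare two fronts by estimates integrated in time, an idea used for nonlocal eikonal equations in [BCLM]. Here the estimates come from the monotonicity in Lemma 8.

Let $(v_1,u_1)$ and $(v_2,u_2)$ be $K$-solutions. Put $A_i=Ku_i$ and
$$
e(t)=\sup_X\big|\min(v_1,t)-\min(v_2,t)\big| .
$$
This function is nondecreasing, and $e(t)\le t$. We claim that
$$
|A_1(x,t)-A_2(x,t)|\le Ce(t)\qquad\text{for } x\in\mathbb R^n,\ t\le T. \tag{13}
$$

Let $f=\phi(x-\cdot)$. Since $G_W$ is symmetric,
$$
4\int_Vf\,G_W\mathbf 1=E_{f+\mathbf 1}(W)-E_{f-\mathbf 1}(W).
$$
For any $g\in L^2$ we have $E_g(W)=2\int_V|g|g^\sharp-\Phi_g(W)$. So the right side is a signed sum of four nondecreasing set functions $\Psi:\mathcal W_T\to[0,C]$, with $C$ independent of $x$.

For each such $\Psi$, put $\psi_i(s)=\Psi(W_{v_i}(s))$ for $s>0$ and $\psi_i(s)=0$ for $s\le0$. Let $\varepsilon=e(t)$. For $s\le t$ we have $W_{v_1}(s-\varepsilon)\subset W_{v_2}(s)$, and the same with the indices exchanged. Therefore
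$$
\int_0^t|\psi_1-\psi_2|\,ds\le\sum_{i=1}^2\int_0^t\big(\psi_i(s)-\psi_i(s-\varepsilon)\big)\,ds\le C\varepsilon .
$$
Since $k$ is bounded, (13) follows.

Now let $\tau=v_1(x)\le t\le T$. Take a descent curve $\gamma$ of $v_1$ for $x$ with $\sigma(\gamma(s),A_1(\gamma(s),s),\gamma'(s))=1$ a.e. The function $g=v_2\circ\gamma$ satisfies $g(0)=0$ and $g\le bT/a$. By Lemma 4(1), (3), (13) and the Lipschitz continuity of $A_2$ in time,
$$
g'(s)\le\sigma\big(\gamma(s),A_2(\gamma(s),g(s)),\gamma'(s)\big)\le1+C|g(s)-s|+Ce(s)\quad\text{a.e.}
$$
So $p(s)=(g(s)-s)_+$ satisfies $p'\le Cp+Ce$ a.e. Gronwall's inequality gives $v_2(x)-v_1(x)\le C\int_0^\tau e$.

Exchanging the indices, we obtain $e(t)\le C\int_0^te$ on $[0,T]$. Hence $e=0$. As $T$ is arbitrary, $v_1=v_2$, and then $u_1=u_2$ a.e. ∎

## 8. Two examples

**Example A: the exceptional set is needed.** Take $n=2$, $H=|p|-1$, and
$$
\Omega=(-2,2)^2\setminus[-1,1]^2,\qquad V_0=\Omega\setminus\{x_1>0,\ |x_2|\le\tfrac12\},\qquad D=(-1,1)\times\{2\}.
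$$
Then $V_v(1/2)$ is $\Omega$ minus the slit $(1,2)\times\{0\}$. By reflection, $u=u(\cdot,1/2)$ is smooth up to the slit from each side, with zero normal derivative.

Suppose that the two one-sided limits agree on a subinterval. On the upper half of $\Omega$, the function $u(x_1,x_2)-u(x_1,-x_2)$ is harmonic and has zero Cauchy data on that subinterval. So it vanishes identically. Then $u=\partial_\nu u=0$ on $(-1,1)\times\{-2\}$. This contradicts Hopf's lemma, since $u$ is positive and superharmonic. Hence $S$ contains a relatively open dense subset of the slit.

**Example B: Hölder continuity does not give uniqueness.** Let
$$
\Omega=(0,\infty)\times(0,1)^{n-1},\qquad V_0=(0,1)^n,\qquad D=\{0\}\times(0,1)^{n-1}.
$$
Take smooth kernels of bounded support with $k=1$ on $[0,2]$ and $\phi=1$ on $[-2,2]^n$. For $0<\alpha<1$ let $H=|p|-m(x_1,\zeta)$, where
$$
m(y,\zeta)=1+(2-y)_+\min\big\{1,\ |\zeta-(y^4-1)/12|^\alpha\big\}.
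$$
Let $w$ solve $w'=y^3m(y,w)/3$ on $[1,2]$ with $w(1)=0$. Define $v(x)=\int_1^{x_1}m(y,w(y))\,dy$ for $x_1\ge1$, where the integrand is $1$ for $y\ge2$. Put $v=0$ for $x_1\le1$.

Then $V_v(t)=\{x\in\Omega:x_1<\ell(t)\}$ for an increasing function $\ell$. The field is $u^v=\ell(t)x_1-x_1^2/2$, and its integral over $V_v(t)$ is $\ell(t)^3/3$. For $1\le x_1\le2$, a change of variables gives
$$
Ku^v(x,v(x))=\int_1^{x_1}\frac{y^3}{3}\,m(y,w(y))\,dy=w(x_1).
$$
So $(v,u^v)$ is a $K$-solution, and different functions $w$ give different functions $v$.

The function $z=w-(y^4-1)/12$ solves
$$
z'=\tfrac13y^3(2-y)\min\{1,|z|^\alpha\},\qquad z(1)=0 .
$$
This problem has infinitely many solutions, so there are infinitely many $K$-solutions.
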